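# Constant-Time Steps on Lempel–Ziv Reference Chains in Linear Space

Claude

*Autonomous unpublished manuscript*

## Abstract

Random access is a basic operation on compressed strings, and a central question is which compressed formats support it in logarithmic time and linear space. A Lempel–Ziv (LZ) encoding recovers a character by following a chain of references, and *height-bounded* encodings limit the length $h$ of these chains. For a string of length $n$, encodings of height $O(\log n)$ are asymptotically never larger than the smallest run-length grammar, and they can be smaller. In $O(z)$ words for $z$ phrases, however, the best previous access method performs a predecessor search for each reference, which gives $O(\log n\log\log n)$ time at this height.

In this paper, we remove that overhead. We present the *anchor structure*, which stores any piecewise translation with $z$ blocks in $O(z)$ words, whether or not it is injective. After $O(\log n/\log\log n)$ set-up time, it iterates the map in constant worst-case time per step. As a result, every LZ encoding or macro scheme of height $h$ supports random access in $O(h+\log n/\log\log n)$ time and $O(z)$ words. In particular, encodings of logarithmic height support access in $O(\log n)$ time.

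## 1 Introduction

An *LZ encoding* partitions a string $T$ of length $n$ into $z$ phrases, each of which is a literal character or a copy of an earlier substring. To read $T[x]$, one finds the phrase containing $x$, moves to the corresponding position of its source, and repeats until a literal is reached. The largest number of moves is the *height* $h$ of the encoding [15]. The height of the LZ77 encoding can be linear in $n$, and it is a long-standing question whether LZ77 supports polylogarithmic-time access in linear space. More restricted formats do. Grammars [5], run-length grammars [10] and LZBE factorizations [22] support access in $O(\log n)$ time, and LZ-End supports it in polylogarithmic time [6, 14].

Lipták et al. [16] and Bannai et al. [1] studied encodings whose height is bounded by a parameter. In the experiments of [16], heights near $\log n$ cost less than 1% more phrases than LZ77. Let $\hat z_h$ be the size of the smallest encoding of $T$ with height at most $h$, and let $g_{rl}$ be the size of its smallest run-length grammar. Bannai et al. proved that, for a suitable constant $c$, $\hat z_{c\log n}=O(g_{rl})$ for all strings and $\hat z_{c\log n}=o(g_{rl})$ for some families. Their access algorithm makes $O(h)$ predecessor searches. With optimal linear-space predecessor search [4], it takes $O(\log n\log\log n)$ time at height $c\log n$. Shibata et al. [22] ask for the smallest class of compression schemes with $O(\log n)$-time access. To our knowledge, it has remained open whether height-bounded LZ belongs to the classes with this property.

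Repeated predecessor searches have been avoided in two special cases. For *permutations*, the move structure of Nishimoto and Tabei [18] splits intervals until the image of each one meets only $O(1)$ others, much as in fractional cascading [9]; see [8] for an optimal construction. The reference map of an LZ encoding is not injective, and splitting can then increase the size exponentially (Lemma 2). Cicalese et al. [11] use distance-sensitive predecessor search to obtain height-dependent access bounds for parses in which sources do not overlap much longer phrases. General encodings do not satisfy this condition.

We present the *anchor structure*, which needs neither assumption. Let $w=\Theta(\log n)$ be the word size and let
$$\Lambda=1+\log_w(n/z)=O(\log n/\log\log n).$$
We obtain the following results in $O(z)$ words.

- **Iteration.** Any piecewise translation with $z$ blocks can be iterated $t$ times in $O(t\log(2+\Lambda/t))=O(t+\Lambda)$ time. After $O(\Lambda)$ set-up time, each step can be made to take constant worst-case time.
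- **Random access.** An LZ encoding or bidirectional macro scheme of height $h\ge1$ supports access in $O(h\log(2+\Lambda/h))$ time. In particular, $O(\hat z_{c\log n})$ words suffice for $O(\log n)$-time access. The bound is optimal in the worst case for constant $h$ and for $h=\Theta(\log n/\log\log n)$.
- **Extraction and rank.** For height $O(\log n)$ and a constant alphabet, a substring of length $\ell$ can be extracted in $O(\ell+\log n)$ time, and rank queries take $O(\log n)$ time.
- **Paths in tries.** In a trie whose XBW transform has $z$ runs, the $\ell$ labels above any node can be read in $O(\ell+\Lambda)$ time.

Table 1 compares the first two results with previous work.

**Table 1.** (i) Time for $t$ steps of a map with $z$ blocks. (ii) Time for random access. Here $z_{be}$ and $z_e$ are the sizes of LZBE and LZ-End factorizations.

| (i) Iteration | Maps | Space (words) | Time |
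|---|---|---|---|
| Predecessor search [4] | all | $O(z)$ | $O(t\log(2+\Lambda))$ |
| Move structure [18] | permutations | $O(z)$ | $O(t+\log(2+\Lambda))$ |
| **Anchor structure** | all | $O(z)$ | $O(t\log(2+\Lambda/t))$ |

| (ii) Random access | Space (words) | Time |
|---|---|---|
| Run-length grammar [10] | $O(g_{rl})$ | $O(\log n)$ |
| LZBE [22] | $O(z_{be})$ | $O(\log n)$ |
| LZ-End [6, 14] | $O(z_e)$ | $\mathrm{polylog}\,n$ |
| Height $h$ [1, 4] | $O(\hat z_h)$ | $O(h\log(2+\Lambda))$ |
| Height $c\log n$ [1, 4] | $O(\hat z_{c\log n})$ | $O(\log n\log\log n)$ |
| **Height $h$** | $O(\hat z_h)$ | $O(h\log(2+\Lambda/h))$ |
| **Height $c\log n$** | $O(\hat z_{c\log n})$ | $O(\log n)$ |

Section 2 gives the definitions. Section 3 shows that a position can be located in constant time from a short hint. Section 4, the core of the paper, shows how to predict these hints along a chain of references. Section 5 combines the two parts, and Section 6 gives the applications.

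## 2 Preliminaries

We write $[a,b]$ and $[a,b)$ for intervals of integers. A string $T=T[0..n-1]$ is over an alphabet of size $\sigma$ with $2\le\sigma\le n^{O(1)}$. Logarithms have base 2 unless a base is shown.

We use the word RAM with $w=\Theta(\log n)$ bits per word, including multiplication and division. As usual, a fixed number of constants depending only on $w$ are available. The highest set bit of a word can be found in constant time [12]. We use two known data structures.

**Lemma 1.** Consider a set of $k$ integers of $O(w)$ bits, each with $O(1)$ words of associated data.

(i) [13] The set can be stored in $O(k)$ words with constant worst-case lookup time. The construction is deterministic and takes $O(k\log k)$ time.

(ii) [12, 20] If $k=w^{O(1)}$, the set can be stored in $O(k)$ words with constant-time predecessor search. The construction takes $O(k)$ time.

### 2.1 Copy maps and LZ encodings

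A *copy map* with $z$ blocks is a function $f:[0,n)\to[0,n)$ given by a partition of $[0,n)$ into $z$ intervals, called *blocks*. A block starting at $b$ has parameters $s$ and $p\ge1$, and on this block
$$f(x)=s+((x-b)\bmod p).$$
If $p$ is at least the length of the block, then $f$ is a translation on it. Images of different blocks may overlap arbitrarily. The *orbit* of $x$ is the sequence $x,f(x),f^2(x),\ldots$

A *macro scheme* [23] partitions $T$ into phrases. A phrase $T[b..e]$ is either a literal, with $b=e$, or a copy of $T[s..s+e-b]$ for a given $s\ne b$. The scheme defines a copy map whose blocks are the phrases:

- $f(x)=x$ on a literal;
- $f(x)=s+((x-b)\bmod(b-s))$ on a copy with $s<b$;
- $f(x)=s+(x-b)$ on a copy with $s>b$.

In all cases $T[f(x)]=T[x]$. Every orbit is required to reach a literal. The *height* of $x$ is the number of steps this takes, and the height of the scheme is the maximum over all $x$. An *LZ encoding* is a macro scheme with $s<b$ in every copy. This definition of height, including the treatment of self-overlapping phrases, is that of [1].

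For example, let $T=\mathtt{a|b|c|abcab|x|bca}$, where the two copies have sources $0$ and $4$. The values of $f$ are $0,1,2,0,1,2,0,1,8,4,5,6$. The orbit of $11$ is $11,6,0,0,\ldots$, so position $11$ has height 2.

The next lemma shows why splitting the phrases cannot solve our problem.

**Lemma 2.** For all $k\ge2$ and $h,d\ge1$, there is an LZ encoding with $k(h+1)$ phrases and height $h$ with the following property. If its phrases are subdivided into intervals so that the image of each interval meets at most $d$ intervals, then there are at least $k(k/d)^h$ intervals.

*Proof.* See Appendix A. ∎

## 3 Locating a position from a hint

In this section, we show that the block containing a position can be found in constant time if we know the order of magnitude of its distance to a set of samples. The construction adapts Willard's hashed tries [25] and their distance-sensitive variants [2, 7].

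Let $B$ be the smallest power of two with $B\ge\max(w,2)$. If $z<B^2$, then Lemma 1(ii) finds the block of any position in constant time, and there is nothing more to do. In Sections 3 and 4 we therefore assume $z\ge B^2$.

### 3.1 Samples, pieces and levels

Let $G=\lceil nB^2/z\rceil$. The set $S$ of *samples* consists of the first position of every $B^2$-th block, starting with the first block, together with all multiples of $G$ in $[0,n)$. Then $0\in S$ and $|S|\le4z/B^2$. Let $\mathrm{dist}(x)=\min_{u\in S}|x-u|$, so that $\mathrm{dist}(x)<G$.

For an integer $d\ge0$, define
$$\mathrm{lev}(d)=\lfloor\log_B\max(1,d)\rfloor .$$
This can be computed in constant time. We always have $d<B^{\mathrm{lev}(d)+1}$, and $d\ge B^{\mathrm{lev}(d)}$ if $\mathrm{lev}(d)\ge1$. The *level* of a position is
$$\lambda(x)=\mathrm{lev}(\mathrm{dist}(x))\in[0,L],\qquad\text{where } L=\mathrm{lev}(G).$$
Note that $L=O(\Lambda)=O(w/\log w)$.

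We cut the blocks immediately before each sample and call the resulting intervals *segments*. There are $O(z)$ segments. Each stores its endpoints, its block, and the parameters $b,s,p$ of that block.

A *piece* is a maximal subinterval of a segment on which $\lfloor(x-b)/p\rfloor$ is constant. Pieces may be numerous, and we do not store them. If $x$ lies in the segment $[\alpha,\omega]$ and $\rho=(x-b)\bmod p$, then the piece of $x$ is
$$[\max(\alpha,\,x-\rho),\ \min(\omega,\,x-\rho+p-1)]. \tag{1}$$
Let $e(x)$ be the endpoint of this piece that is nearest to $x$, with ties broken to the left. Define
$$D(x)=|x-e(x)|,\qquad\delta(x)=\mathrm{lev}(D(x)).$$

**Lemma 3.** (i) $\delta(x)\le\lambda(x)$. (ii) If $|y-x|\le D(x)$, then $f(y)-f(x)=y-x$.

*Proof.* (i) A piece contains no sample except possibly at its first position. Hence $D(x)\le\mathrm{dist}(x)$. (ii) The position $y$ lies in the piece of $x$, and $f$ is a translation on each piece. ∎

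### 3.2 Probe query

To *locate* $x$ is to find its segment and its level $\lambda(x)$. The values $f(x)$, $e(x)$ and $\delta(x)$ then follow in constant time. For $j\in[0,L]$, the query $\mathsf{Probe}(x,j)$ does one of three things:

- it *succeeds* and locates $x$;
- it correctly reports that $\lambda(x)<j$;
- it correctly reports that $\lambda(x)>j$.

In particular, $\mathsf{Probe}(x,\lambda(x))$ always succeeds.

**Lemma 4.** A data structure of $O(z)$ words supports $\mathsf{Probe}$ in constant time. If $\lambda(x)<m\le L+1$ is known, then $x$ can be located in $O(\log(2+m-\lambda(x)))$ time.

*Proof.* A *$j$-cell* is a nonempty set of the form $[cB^j,(c+1)B^j)\cap[0,n)$. For every $j\in[0,L]$, we store each $j$-cell that contains a position $y$ with $\mathrm{dist}(y)<B^{j+1}$. The cells are kept in a dictionary under the keys $(j,c)$, using Lemma 1(i). One sample accounts for at most $2B+1$ cells for each $j$. The number of stored cells is therefore at most $|S|(L+1)(2B+1)=O(z)$.

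A stored cell points to the largest sample that does not exceed its first position. It is *marked* if $j\ge1$ and it contains a sample. We keep the samples in a sorted array. For each sample, we store by Lemma 1(ii) the starting positions of the segments from that sample up to the next one. There are at most $B^2$ such segments per sample, and the total space is $O(z)$.

To answer $\mathsf{Probe}(x,j)$, we look up the $j$-cell of $x$.

- If the cell is absent, then $\mathrm{dist}(x)\ge B^{j+1}$, and we report $\lambda(x)>j$.
- If the cell is marked, then $j\ge1$ and $\mathrm{dist}(x)<B^j$, and we report $\lambda(x)<j$.
- Otherwise, the cell is a single position or contains no sample. Its pointer thus gives the largest sample not exceeding $x$. This sample and the next one, if any, determine $\lambda(x)$. One constant-time predecessor search gives the segment.

For the second claim, we probe $j=m-1,m-2,m-4,\ldots$, replacing a negative value by $0$, until the answer is no longer $\lambda(x)<j$. If $x$ has not been located by then, we finish by binary search. Both phases use $O(\log(2+m-\lambda(x)))$ probes. ∎

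## 4 Predicting the levels of an orbit

The levels along an orbit can rise and fall arbitrarily, so the level of one position is a poor hint for the next. We use the following observation instead. When an orbit passes close to the endpoint of a piece, it runs parallel to the orbit of that endpoint until it comes equally close to another endpoint. During this time, the two orbits have almost the same levels, except at scales near the distance between them.

We cannot afford to store all levels of the endpoint's orbit. We show that its *record lows* suffice, and these fit in $O(1)$ words.

### 4.1 Anchors and signatures

The *anchor* of $x$ is $a(x)=f(e(x))$. By (1), every anchor arising from a segment $[\alpha,\omega]$ is one of $f(\alpha)$, $f(\omega)$, $s$ and $s+p-1$. Hence there are $O(z)$ anchors.

For an anchor $a$, let
$$M(a)=\Big\{\min_{0\le i\le k}\lambda(f^i(a))\ :\ k\ge0\Big\}.$$
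The *signature* of $a$ is
$$M^+(a)=\{j\in[0,L]:\ |j-j'|\le1\text{ for some }j'\in M(a)\}.$$
Each segment stores the signatures of its at most four anchors as bit vectors of length $L+1$. This takes $O(z)$ words in total. We do not store the times at which the record lows occur. Once $x$ has been located, $M^+(a(x))$ is available in constant time.

### 4.2 Step algorithm

Fix an orbit $x_0,x_1,\ldots$ and write $\lambda_t=\lambda(x_t)$, $\delta_t=\delta(x_t)$ and $a_t=a(x_t)$. Before step $t$, the algorithm holds $x_t$, an integer $m_t$, and a set $C_t\subseteq[0,L]$ of *candidates*, stored as a bit vector. Initially, $m_0=L+1$ and $C_0=\emptyset$. Step $t$ has three phases.

1. Call $\mathsf{Probe}(x_t,j)$ for the elements $j$ of $C_t$ in decreasing order, until one call succeeds.
2. If no call succeeded, locate $x_t$ by the search of Lemma 4 with $m=m_t$.
3. Compute $x_{t+1}=f(x_t)$ and $m_{t+1}=\min(m_t,\delta_t)$, and set
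$$N_t=\big(\{\delta_t,\delta_t+1\}\cup M^+(a_t)\big)\cap[\delta_t,L],\qquad C_{t+1}=\big(C_t\cap[0,\delta_t)\big)\cup N_t .$$

The third phase takes constant time. It keeps the candidates below $\delta_t$ and overwrites all the others. For example, let $L=12$, $C_t=\{2,5,8\}$, $\delta_t=4$ and $M(a_t)=\{1,10\}$. Then $N_t=\{4,5,9,10,11\}$ and $C_{t+1}=\{2,4,5,9,10,11\}$.

We must show that $\lambda_t<m_t$ whenever the second phase runs, and that few probes fail.

### 4.3 Analysis

For $0\le i<t$, let $\nu(i,t)=\min\{\delta_k:i<k<t\}$, where the minimum of the empty set is $L+1$. The *range* of $i$ at time $t$ is
$$R(i,t)=[\delta_i,\ \nu(i,t)).$$
We call $i$ *active* at time $t$ if this range is nonempty. The range consists of the bits that step $i$ wrote and that have not been overwritten since.

**Lemma 5.** The ranges of the indices active at time $t$ partition $[m_t,L]$, and
$$C_t=\bigcup_{i<t}\big(N_i\cap R(i,t)\big).$$
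An index that has ceased to be active never becomes active again.

*Proof.* For $t=0$, both $[m_0,L]$ and $C_0$ are empty. For $i<t$ we have $R(i,t+1)=R(i,t)\cap[0,\delta_t)$, and $R(t,t+1)=[\delta_t,L]$. The claims follow by induction from the third phase. ∎

The next lemma makes precise the statement that two orbits run in parallel.

**Lemma 6.** Let $i$ be active at time $t$, and let $y_k=f^{k-i-1}(a_i)$ for $k>i$. For every $k\in[i+1,t]$:

(i) $\lambda(y_k)\le\max(\lambda_k,\delta_i)+1$;

(ii) if $\lambda_k\ge\delta_i+2$, then $\lambda(y_k)\ge\lambda_k-1$.

*Proof.* We first show that
$$|y_k-x_k|=D(x_i)<B^{\delta_i+1}\qquad\text{for all }k\in[i+1,t].$$
For $k=i+1$, this follows from Lemma 3(ii) applied to $x_i$ and $e(x_i)$. Suppose that it holds for some $k$ with $i<k<t$. Since $i$ is active, $\delta_k\ge\delta_i+1$, and so $D(x_k)\ge B^{\delta_i+1}>|y_k-x_k|$. Lemma 3(ii) now gives $y_{k+1}-x_{k+1}=y_k-x_k$.

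It follows that $|\mathrm{dist}(y_k)-\mathrm{dist}(x_k)|<B^{\delta_i+1}$. Therefore
$$\mathrm{dist}(y_k)<B^{\lambda_k+1}+B^{\delta_i+1}\le B^{\max(\lambda_k,\delta_i)+2},$$
which proves (i). If $\lambda_k\ge\delta_i+2$, then
$$\mathrm{dist}(y_k)>B^{\lambda_k}-B^{\lambda_k-1}\ge B^{\lambda_k-1},$$
which proves (ii). ∎

We can now show that the correct level is a candidate unless it is below $m_t$.

**Lemma 7.** If $\lambda_t\ge m_t$, then $\lambda_t\in C_t$.

*Proof.* By Lemma 5, there is an active index $i$ with $\lambda_t\in R(i,t)$, and it suffices to prove $\lambda_t\in N_i$. This is immediate if $\lambda_t\le\delta_i+1$, so suppose that $\lambda_t\ge\delta_i+2$.

For $i<k<t$, Lemma 3(i) gives $\lambda_k\ge\delta_k\ge\nu(i,t)>\lambda_t$. By Lemma 6(ii), $\lambda(y_k)\ge\lambda_t-1$ for all $k\in[i+1,t]$. By Lemma 6(i), $\lambda(y_t)\le\lambda_t+1$. Thus $\min_{i<k\le t}\lambda(y_k)$ differs from $\lambda_t$ by at most one. This minimum belongs to $M(a_i)$, so $\lambda_t\in M^+(a_i)$. ∎

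Lemma 7 has two consequences. First, the second phase runs only if $\lambda_t<m_t$, so the algorithm is correct. Second, the first phase probes only candidates $j\ge\lambda_t$. Indeed, either $\lambda_t$ is a candidate and its probe succeeds, or all candidates are at least $m_t>\lambda_t$. The next lemma bounds the number of these candidates.

**Lemma 8.** For every $i$ active at time $t$, the set $N_i\cap R(i,t)$ has at most five elements $j\ge\lambda_t$.

*Proof.* Let $\mu=\max(\lambda_t,\delta_i)$ and $\nu=\nu(i,t)$. The elements in question lie in $[\mu,\nu)$, so we may assume $\nu\ge\mu+2$.

For $i<k<t$ we have $\lambda_k\ge\delta_k\ge\nu\ge\delta_i+2$, and Lemma 6(ii) gives $\lambda(y_k)\ge\nu-1$. Lemma 6(i) gives $\lambda(y_t)\le\mu+1$.

Each element of $M(a_i)$ is the minimum of a prefix of $\lambda(y_{i+1}),\lambda(y_{i+2}),\ldots$ This minimum is at least $\nu-1$ if the prefix ends before $y_t$, and at most $\mu+1$ otherwise. Also, $\delta_i+1\le\mu+1$. Hence every element of $N_i$ is at least $\nu-2$ or at most $\mu+2$. The only possible values in $[\mu,\nu)$ are $\mu$, $\mu+1$, $\mu+2$, $\nu-2$ and $\nu-1$. ∎

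**Lemma 9.** For every $t\ge1$, the first $t$ steps take $O(t\log(2+L/t))$ time. Any $k\ge1$ consecutive steps take $O(k+L)$ time.

*Proof.* Let $q_u$ be the number of indices that are active at time $u$ but not at time $u+1$. Consider the active indices at time $u$ whose ranges contain a value at least $\lambda_u$. At most one of these ranges contains $\lambda_u$. Each of the others lies entirely above $\lambda_u\ge\delta_u$, and so it becomes empty in step $u$. By Lemma 8, the first phase of step $u$ makes at most $5(1+q_u)$ probes. Each next candidate is found in constant time as a highest set bit.

Every step creates one active index, and by Lemma 5 at most $L+1$ indices are active at once. Hence the sum of $q_u$ is at most $t$ over the first $t$ steps. It is at most $k+L+1$ over any $k$ consecutive steps.

Now let $g_u=m_u-m_{u+1}\ge0$. If the second phase runs in step $u$, then $m_{u+1}\le\delta_u\le\lambda_u<m_u$. By Lemma 4, this phase takes $O(\log(2+g_u))$ time. The sum of all $g_u$ is at most $L+1$. By concavity, the second phases of any $k$ steps take
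$$O\big(k\log(2+(L+1)/k)\big)=O(k+L)$$
time in total. Adding the costs of the three phases proves both claims. ∎

## 5 Anchor structure

The anchor structure consists of the segments, the data structure of Lemma 4, and the signatures. We now state and prove its guarantees.

**Theorem 10.** Let $f$ be a copy map on $[0,n)$ with $z$ blocks, and let $\Lambda=1+\log_w(n/z)$. There is a data structure of $O(z)$ words that, given any $x$, reports the positions of the orbit of $x$ together with their blocks, using $O(1)$ words of working space. It supports each of the following bounds.

(i) For every $t\ge1$, the first $t$ positions are reported in $O(t\log(2+\Lambda/t))$ time. The value of $t$ need not be known in advance.

(ii) After $O(\Lambda)$ set-up time, each position is reported in $O(1)$ worst-case time.

If every orbit contains at most $h+1$ distinct positions, the data structure can be built deterministically in $O(z\log z+z(h+1)\log(2+\Lambda))$ time and $O(z)$ words.

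*Proof.* For $z<B^2$, we use Lemma 1(ii). Otherwise, the space bound was shown in Sections 3 and 4.1, and (i) follows from Lemma 9 because $L=O(\Lambda)$. See Appendix B for the construction.

For (ii), we run the step algorithm ahead of the output. It appends $\lambda_0,\lambda_1,\ldots$ to a queue of capacity $L+1$. The queue occupies $O(L\log(L+1))=O(w)$ bits, so we keep it packed in $O(1)$ words. By Lemma 9, there is a constant $c$ such that any $k$ consecutive steps, including the queue operations, take at most $c(k+L)$ instructions.

The set-up fills the queue in $O(L)$ time. To report $x_t$, we remove $\lambda_t$ from the queue and call $\mathsf{Probe}(x_t,\lambda_t)$. This gives the block of $x_t$ and the next position. We then resume the step algorithm for $c$ instructions, stopping early if the queue becomes full.

It remains to show that the queue is nonempty whenever a report begins. Consider the last moment at which it was full, and suppose that $u$ reports have begun and finished since then. The step algorithm was between two steps at that moment, and it has since executed $cu$ instructions. It has therefore completed at least $\max(0,u-L)$ steps. The queue holds at least $L+1-u+\max(0,u-L)\ge1$ entries. ∎

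## 6 Applications

We now apply Theorem 10 to compressed strings and tries.

*Random access.* We build the anchor structure on the copy map of a macro scheme and store each literal with its block. To read $T[x]$, we follow the orbit of $x$ until its block is a literal. Theorem 10(i) gives the following result.

**Theorem 11.** Every LZ encoding or macro scheme with $z$ phrases can be stored in $O(z)$ words so that $T[x]$ is returned in
$$O\big(k\log(2+\Lambda/k)\big)=O\big(k+\log_w(n/z)\big)$$
worst-case time, where $k$ is one more than the height of $x$.

**Corollary 12.** For every constant $c$, every string can be stored in $O(\hat z_{c\log n})$ words with random access in $O(\log n)$ time. It can also be stored in $O(\hat z_{c\log n/\log\log n})$ words with random access in $O(\log n/\log\log n)$ time.

For the constant $c$ of Bannai et al. [1], the first space bound is always $O(g_{rl})$ and is $o(g_{rl})$ on some families of strings.

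*Extraction and rank.* For extraction, we combine Theorem 10 with the standard technique of storing a word of packed characters around each phrase boundary, as is done at the lowest level of block trees [3]. A query $\mathrm{rank}_c(x)$ returns the number of occurrences of a character $c$ in $T[0..x-1]$.

**Theorem 13.** A macro scheme with $z$ phrases and height $h$ can be stored in $O(z)$ words so that any substring of length $\ell$ is extracted in $O(\lceil\ell/\log_\sigma n\rceil(h+\Lambda))$ time. With $O(z)$ further words per character $c$, $\mathrm{rank}_c$ queries take $O(h+\Lambda)$ time.

*Proof.* See Appendix C. ∎

*Paths in tries.* Number the $n$ nodes of a trie in the co-lexicographic order of their root-to-node strings, starting with $0$ for the root. For a character $c$, a *$c$-run* is a maximal interval of nodes that all have an outgoing edge labeled $c$. The total number $r$ of runs is the size of the run-length XBW transform [21].

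**Theorem 14.** A trie with $n\ge2$ nodes and $r$ runs can be stored in $O(r)$ words so that, given the number of a node, its nearest $\ell$ ancestors and the labels of the edges between them are reported in $O(1+\ell+\log_w(n/r))$ time.

*Proof.* Suppose that nodes $u$ and $u+1$ both have a child with label $c$. These two children are consecutive, because any node between them would also have incoming label $c$ and would have its parent strictly between $u$ and $u+1$. Hence the children of a run form an interval, on which the parent function is a translation and the incoming label is constant. If the root is mapped to itself, the parent function is a copy map with $r+1$ blocks. We apply Theorem 10 and store the label with each block. ∎

*Optimality.* Known lower-bound arguments show that Theorem 11 is optimal in the worst case for constant height and for height $\Theta(\log n/\log\log n)$. Part (i) below follows from the predecessor bound of Pătraşcu and Thorup [19]. Part (ii) adapts the argument of Verbin and Yu [24], which rests on the richness method [17].

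**Theorem 15.** Consider deterministic cell-probe data structures of $O(z)$ words that support random access to all LZ encodings with $z$ phrases and height at most $h$. In the worst case over $z$ and the encoding, a query needs

(i) $\Omega(\log\log n)$ probes if $h\ge1$, and

(ii) $\Omega(h)$ probes if $1\le h\le\log n/(4\log w)$.

*Proof.* See Appendix D. ∎

## 7 Conclusion

We have shown that a piecewise translation can be iterated in constant time per step and linear space even when it is not injective. The data structure adds only a constant number of words per block, and these record the scales at which the orbits of its endpoints set new lows. Consequently, LZ encodings of logarithmic height support random access in $O(\log n)$ time within their own size, matching the access time of run-length grammars in space that is asymptotically never larger and is sometimes smaller.

Two questions remain. First, we have proved the bound $O(h\log(2+\Lambda/h))$ optimal only for constant $h$ and for $h=\Theta(\log n/\log\log n)$, and we do not know whether it is tight in between. Second, our method speeds up each reference but does not skip any. It therefore does not give polylogarithmic access for unrestricted LZ77. By Theorem 11, logarithmic access in linear space would follow if every LZ encoding could be converted into a macro scheme of linear size and logarithmic height.

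## References

1. H. Bannai, M. Funakoshi, D. Hendrian, M. Matsuda, S. J. Puglisi. Height-bounded Lempel-Ziv encodings. *ESA*, 2024. arXiv:2403.08209.
2. D. Belazzougui, P. Boldi, S. Vigna. Predecessor search with distance-sensitive query time. arXiv:1209.5441, 2012.
3. D. Belazzougui, M. Cáceres, T. Gagie, P. Gawrychowski, J. Kärkkäinen, G. Navarro, A. Ordóñez, S. J. Puglisi, Y. Tabei. Block trees. *J. Comput. Syst. Sci.* 117, 2021.
4. D. Belazzougui, G. Navarro. Optimal lower and upper bounds for representing sequences. *ACM Trans. Algorithms* 11(4), 2015.
5. P. Bille, G. M. Landau, R. Raman, K. Sadakane, S. R. Satti, O. Weimann. Random access to grammar-compressed strings and trees. *SIAM J. Comput.* 44(3), 2015.
6. I. Boneh, P. Gawrychowski. Random access to LZ-End: faster and deterministic. arXiv:2607.14923, 2026.
7. P. Bose, K. Douïeb, V. Dujmović, J. Howat, P. Morin. Fast local searches and updates in bounded universes. *Comput. Geom.* 46(2), 2013.
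8. N. K. Brown, A. Sanaullah, S. Zhang, B. Langmead. Optimal-time move structure construction. arXiv:2603.22147, 2026.
9. B. Chazelle, L. J. Guibas. Fractional cascading: I. A data structuring technique. *Algorithmica* 1, 1986.
10. A. R. Christiansen, M. B. Ettienne, T. Kociumaka, G. Navarro, N. Prezza. Optimal-time dictionary-compressed indexes. *ACM Trans. Algorithms* 17(1), 2021.
11. F. Cicalese, Zs. Lipták, T. Gagie, G. Navarro, N. Prezza, C. Urbina. Incongruity-sensitive access to highly compressed strings. arXiv:2602.04523, 2026.
12. M. L. Fredman, D. E. Willard. Surpassing the information theoretic bound with fusion trees. *J. Comput. Syst. Sci.* 47(3), 1993.
13. T. Hagerup, P. B. Miltersen, R. Pagh. Deterministic dictionaries. *J. Algorithms* 41(1), 2001.
14. D. Kempa, B. Saha. An upper bound and linear-space queries on the LZ-End parsing. *SODA*, 2022.
15. S. Kreft, G. Navarro. On compressing and indexing repetitive sequences. *Theor. Comput. Sci.* 483, 2013.
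16. Zs. Lipták, F. Masillo, G. Navarro. BAT-LZ out of hell. *CPM*, 2024. arXiv:2403.09893.
17. P. B. Miltersen, N. Nisan, S. Safra, A. Wigderson. On data structures and asymmetric communication complexity. *J. Comput. Syst. Sci.* 57(1), 1998.
18. T. Nishimoto, Y. Tabei. Optimal-time queries on BWT-runs compressed indexes. *ICALP*, 2021. arXiv:2006.05104.
19. M. Pătraşcu, M. Thorup. Time-space trade-offs for predecessor search. *STOC*, 2006.
20. M. Pătraşcu, M. Thorup. Dynamic integer sets with optimal rank, select, and predecessor search. *FOCS*, 2014.
21. N. Prezza. On locating paths in compressed tries. *SODA*, 2021.
22. H. Shibata, Y. Nakashima, Y. Yamaguchi, S. Inenaga. LZBE: an LZ-style compressor supporting $O(\log n)$-time random access. arXiv:2506.20107.
23. J. A. Storer, T. G. Szymanski. Data compression via textual substitution. *J. ACM* 29(4), 1982.
24. E. Verbin, W. Yu. Data structure lower bounds on random access to grammar-compressed strings. *CPM*, 2013.
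25. D. E. Willard. Log-logarithmic worst-case range queries are possible in space $\Theta(N)$. *Inf. Process. Lett.* 17(2), 1983.

## Appendix A: Proof of Lemma 2

Let $T=T_0T_1\cdots T_h$. The string $T_0$ consists of $k$ literals. For $i\ge1$, the string $T_i$ consists of $k$ phrases, each of which copies all of $T_{i-1}$.

Let $n_i$ be the number of intervals into which $T_i$ is subdivided, so $n_0=k$. The image of one phrase of $T_i$ meets all $n_{i-1}$ intervals of $T_{i-1}$. That phrase must therefore be divided into at least $n_{i-1}/d$ intervals. Hence $n_i\ge(k/d)\,n_{i-1}$, and $n_h\ge k(k/d)^h$. ∎

## Appendix B: Construction in Theorem 10

For $z<B^2$, the bound follows from Lemma 1(ii). Otherwise, we proceed in three steps.

1. Compute the samples and segments by scanning the blocks from left to right, and build the predecessor structures by Lemma 1(ii). This takes $O(z)$ time.
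2. For each $j\in[0,L]$, scan the samples in order and list the stored $j$-cells with their pointers and marks. This takes $O(|S|B)$ time for each $j$ and $O(z)$ time overall. Build the dictionary in $O(z\log z)$ time by Lemma 1(i). The query $\mathsf{Probe}$ is now available.
3. For each of the $O(z)$ anchors $a$, follow the first $h+1$ positions of its orbit. These include all its distinct positions. Locate each one in $O(\log(2+L))$ time by Lemma 4 with $m=L+1$, and record the running minima of the levels. This gives $M(a)$, and two shifts give $M^+(a)$.

The total time is $O(z\log z+z(h+1)\log(2+\Lambda))$, and the working space is $O(z)$ words. ∎

## Appendix C: Proof of Theorem 13

*Extraction.* Let $q=\max(1,\lfloor\log_\sigma n\rfloor)$. For each phrase ending at position $e$, we store $T[e-q+1..e+q-1]$ in $O(1)$ words, padding outside $T$.

Suppose that the window $[y,y+q)$ lies inside a copy $T[b..e]$ with source $s$. We claim that
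$$T[y..y+q-1]=T[f(y)..f(y)+q-1].$$
This is immediate if the copy is mapped by a single translation. Otherwise, $s<b$ and the phrase overlaps its source. Then $T[s..e]$ has period $b-s$, both windows lie in $[s,e]$, and their starting positions are congruent modulo $b-s$. This proves the claim.

To read $q$ characters from position $x$, we follow the orbit of $x$ until the current phrase is a literal or the window extends past its end. This happens within $h$ steps. At that point, the window lies in the string stored for the current phrase. The time is $O(h+\Lambda)$ for each group of $q$ characters.

*Rank.* Write $F(x)=\mathrm{rank}_c(x)$. We store $F(b)$ for each phrase starting at $b$, and also $F(s)$ if the phrase is a copy with source $s$. If $x$ is a literal, $F(x)$ is stored. If $x$ lies in a copy, let $u=\lfloor(x-b)/(b-s)\rfloor$ when $s<b$, and let $u=0$ otherwise. The string $T[b..x-1]$ consists of $u$ copies of $T[s..b-1]$ followed by $T[s..f(x)-1]$. Hence
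$$F(x)=F(b)+u\,\big(F(b)-F(s)\big)-F(s)+F(f(x)).$$
We accumulate these terms along the orbit, in constant additional time per step. ∎

## Appendix D: Proof of Theorem 15

(i) In the colored predecessor problem, each of $m$ keys in $[0,m^2)$ has a one-bit color, and a query asks for the color of its predecessor. With $O(m)$ words of $\Theta(\log m)$ bits, this requires $\Omega(\log\log m)$ probes [19]. The answers to all $n=m^2$ queries form a string with at most $m+1$ runs. Each run can be encoded by a literal and at most one self-overlapping copy. The resulting encoding has $O(m)$ phrases and height at most 1.

(ii) Let $K=w^3$, and let $Y_1,\ldots,Y_h$ be subsets of $[0,K)$. Let $V_0=\mathtt1$. For $i\ge1$, let $V_i$ be the concatenation of $K$ strings, where string number $c$ is $V_{i-1}$ if $c\in Y_i$ and is $\mathtt0^{K^{i-1}}$ otherwise. Let $T$ be $V_0V_1\cdots V_h$, padded with zeros to length $n$. For large $n$ this fits, since $K^h\le n^{3/4}$.

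Encoding each run of zeros as in (i) gives an encoding of height at most $h$ with $O(hK)=O(w^4)$ phrases. For large $n$, the data structure therefore has at most $w^5$ cells. The position of $V_h$ with base-$K$ digits $c_h,\ldots,c_1$ holds $\mathtt1$ exactly when $c_i\in Y_i$ for all $i$. We consider only queries to these positions.

Suppose that every query makes at most $t\le h/5$ probes, and pad all queries to exactly $t$ probes. Choose the sets $Y_i$ independently and uniformly at random. For large $n$, with probability at least $1/2$, all of them have size at least $K/4$. In that event, at least $(K/4)^h$ queries return $\mathtt1$. There are at most $w^{5t}\le w^h$ sequences of $t$ addresses, so at least $(K/(4w))^h$ of these queries probe the same sequence.

A *transcript* is a sequence of $t$ addresses together with contents for those cells. For large $n$, there are at most $2^{2wt}$ transcripts. For a transcript $\tau$, let $Q(\tau)$ be the set of queries that follow $\tau$ and return $\mathtt1$. This set depends only on $\tau$. We have shown that, with probability at least $1/2$, the memory agrees with some $\tau$ satisfying $|Q(\tau)|\ge(K/(4w))^h$.

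Fix such a $\tau$. By the inequality of arithmetic and geometric means, the queries in $Q(\tau)$ use at least $hK/(4w)=hw^2/4$ distinct pairs $(i,c_i)$. If the memory agrees with $\tau$, then $c_i\in Y_i$ holds for all these pairs. This has probability at most $2^{-hw^2/4}$. By the union bound,
$$\tfrac12\le2^{\,2wt-hw^2/4},$$
which is false for large $w$ when $t\le h/5$. Hence some query needs more than $h/5$ probes. ∎
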